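\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Sp{\mathbb S^{N-1}}
\def\M{\mathcal M}
\def\LL{\mathcal L}
\def\ep{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\title{Optimal regularity of the speed of pulsating fronts\\ with respect to the direction of propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The minimal speed of pulsating fronts of a periodic monostable equation is known to be a continuous function of the direction. We prove that it is of class $C^{1,1}$, with no KPP or nondegeneracy assumption. This is optimal: the speed may fail to be twice differentiable even when the coefficients are analytic. For smooth coefficients, singularities occur only at the transition between pushed and pulled directions. We also prove that the front is unique for every admissible speed, so that its profile is continuous in the direction. Finally, we reduce the error in the uniform spreading theorem of Alfaro and Giletti from $o(t)$ to the optimal order $\log t$.
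\end{abstract}

\section{Introduction}

This paper is concerned with the spatially periodic equation
\begin{equation}\label{eq}
\partial_t u=\dv(A(x)\nabla u)+q(x)\cdot\nabla u+f(x,u),\qquad x\in\R^N,\quad N\ge2,
\end{equation}
where $f$ is of monostable or ignition type. In each direction $n\in\Sp$, pulsating fronts have a minimal speed $c^*(n)$. Alfaro and Giletti \cite{AG} proved that $c^*$ is continuous, and that front-like data spread with this speed uniformly in $n$. Our purpose is to find the exact regularity of $c^*$ and the exact order of the error in the spreading property. Along the way we settle the continuity of the monostable profile, which \cite{AG} left open for want of a uniqueness theorem.

\subsection{Main assumptions}

All coefficients are defined on the torus $\T=\R^N/\prod_iL_i\mathbb Z$, and $\langle\cdot\rangle$ is the mean over $\T$. The matrix field $A$ is symmetric and $C^3$, with $A\xi\cdot\xi\ge a_1|\xi|^2$ for some $a_1>0$. The field $q$ is $C^{1,\alpha}$, with $\dv q=0$ and $\langle q\rangle=0$.

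\begin{assumption}[Monostable or ignition nonlinearity]\label{ass}
The function $f:\T\times[0,1]\to[0,\infty)$ is $C^{1,\alpha}$, and $f_{uu}$ exists and is continuous. There are $\theta\in[0,1)$ and $\rho\in(0,1)$ such that
\begin{enumerate}[(i)]
\item $f(\cdot,u)\equiv0$ for $0\le u\le\theta$ and for $u=1$;
\item $\max_\T f(\cdot,u)>0$ for $\theta<u<1$;
\item $f$ is nonincreasing in $u$ on $\T\times(1-\rho,1]$.
\end{enumerate}
\end{assumption}

These hypotheses hold throughout, and we set $f=0$ for $u<0$. For $\theta=0$ they are the monostable hypotheses of \cite{AG}; in particular $f_u$ may vanish identically at $0$ and at $1$. For $\theta>0$ (ignition) we ask for more smoothness than \cite{AG}, where $f$ is only Lipschitz.

\subsection{Comments and related results}

Pulsating fronts were constructed in \cite{BH,W}. Under the KPP condition, $c^*$ is given by a family of principal eigenvalues, from which its smoothness can be read off. The speed is known to be twice differentiable for bistable equations with nonzero speeds \cite{G18}. The same holds for ignition equations with $A=I$, $q=0$, $f$ smooth and $f_u(\cdot,1)<0$ (\cite{LGW}; see also \cite[Section 2.1]{SZ}). These proofs invert the linearization around the front. For monostable equations this breaks down at the boundary of the set of pushed directions, where the spectral gap closes. To our knowledge, continuity is the best result stated so far in that case.

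In homogeneous media, pushed and pulled speeds are quadratically tangent when a parameter of the equation varies. This is explicit in the example of Hadeler and Rothe \cite{HaR}, and generic by \cite{AHS}. It suggests the class $C^{1,1}$. Our proof needs no genericity, and the transition set may be arbitrary.

Uniqueness of monostable pulsating fronts was proved by Hamel and Roques \cite{HR} in the KPP case. Guo \cite{G21} proved it in pushed directions when $0$ is linearly unstable and $1$ is linearly stable. Both arguments go through exact asymptotics of the front, which ours does not use. Logarithmic delays are known with their sharp constants in homogeneous media \cite{Br,Gi} and for periodic KPP equations \cite{HNRR,Sh}. We do not compute the constant, but our bound covers all the equations above and is uniform in the direction.

Several tools are borrowed. Harnack estimates for the time derivative of a front come from \cite{BH,AG}. Fast decay is derived from ignition approximations as in \cite{BN}. Reparametrizing time in a front in order to tilt its direction is used in \cite{GHR1}. Our correctors are built by the vanishing discount method of homogenization theory. The subsolution of Section \ref{s:spread} combines a Fife--McLeod correction \cite{FM} with a cut-off at the diffusive scale, in the spirit of \cite{HNRR}. The main new ingredient is a Lipschitz bound for the corrector that stays uniform as the gap closes.

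\section{Main results}

\subsection{Pulsating fronts: known results}

Let $\Sigma=\R\times\T$, with variables $(z,x)$. For $p\in\R^N\setminus\{0\}$ and $c>0$, put
$$D=\nabla_x+p\,\partial_z,\qquad \M_{p,c}W=D\cdot(ADW)+q\cdot DW+cW_z .$$
Then $W(x\cdot p-ct,x)$ solves \eqref{eq} if and only if
\begin{equation}\label{tw}
\M_{p,c}W+f(x,W)=0\quad\text{in }\Sigma .
\end{equation}
Subsolutions satisfy \eqref{tw} with $\ge$, and supersolutions with $\le$. We call $W$ \emph{front-like} if $0<W<1$, $W(-\infty,\cdot)=1$ and $W(+\infty,\cdot)=0$, the limits being uniform. A \emph{wave} is a front-like solution with $p=n\in\Sp$. It is \emph{normalized} if $\min_\T W(0,\cdot)=(1+\theta)/2$.

For the Cauchy problem, we consider solutions $(u_n)_{n\in\Sp}$ whose initial data satisfy, for some $K_0>0$ and $\theta<m_0\le m_1<1$,
\begin{equation}\label{data}
m_0\mathbf 1_{\{x\cdot n\le-K_0\}}\le u_n(0,x)\le m_1\mathbf 1_{\{x\cdot n< K_0\}} .
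\end{equation}

\begin{theo}[Known results]\label{known}
\begin{enumerate}[(i)]
\item \cite{BH} There is $c^*(n)>0$ such that waves exist exactly for $c\ge c^*(n)$ if $\theta=0$, and for $c=c^*(n)$ if $\theta>0$. For each such speed, some wave is nonincreasing in $z$. If $\theta>0$, the wave is unique up to shifts in $z$.
\item \cite{AG} The function $c^*$ is continuous. If $\theta>0$, the normalized wave is continuous in $n$ for the uniform topology.
\item \cite[Section 4]{AG} If $\theta=0$, then for each $n$ there are speeds $c_j\to c^*(n)$ and subsolutions $W_j$ of \eqref{tw} for $(n,c_j)$, which are nonincreasing in $z$, negative for large $z$, and converge locally uniformly to a wave with speed $c^*(n)$.
\item \cite{AG} Under \eqref{data}, for every $a>0$ and as $t\to\infty$, $u_n\to1$ on $\{x\cdot n\le(c^*(n)-a)t\}$ and $u_n\to0$ on $\{x\cdot n\ge(c^*(n)+a)t\}$, uniformly in $x$ and $n$.
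\end{enumerate}
\end{theo}

Let $r=f_u(\cdot,0)\ge0$. For $\xi\in\R^N$, let $k(\xi)$ and $\phi_\xi>0$, with $\langle\phi_\xi\rangle=1$, be the periodic principal eigenvalue and eigenfunction defined by
$$(\dv A\nabla+q\cdot\nabla+r)(e^{-\xi\cdot x}\phi_\xi)=k(\xi)e^{-\xi\cdot x}\phi_\xi .$$
They are analytic in $\xi$. One has $c^*(n)\ge c_{\rm lin}(n):=\inf_{\mu>0}k(\mu n)/\mu$, by \cite[Proposition 1.2]{Ham} if $r\not\equiv0$, and because $c_{\rm lin}=0$ otherwise. The direction $n$ is \emph{pulled} if equality holds, and \emph{pushed} if not.

\subsection{Pulsating fronts: optimal dependence on the direction}

\begin{theo}[Regularity of minimal speeds]\label{th:reg}
The function $c^*$ belongs to $C^{1,1}(\Sp)$. If moreover $A,q,f$ are $C^\infty$, then $c^*$ is $C^\infty$ outside the boundary of the set of pushed directions. In that case it is $C^\infty$ everywhere when $f_u(\cdot,0)\equiv0$, in particular for ignition nonlinearities.
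\end{theo}

\begin{theo}[Optimality]\label{th:ex}
For every $N\ge2$ there are positive, periodic, real analytic functions $r,b$ on $\R$ such that the minimal speed of
$$\partial_tu=\Delta u+u(1-u)\big(r(x_2)+b(x_2)u\big)$$
is not twice differentiable on $\Sp$.
\end{theo}

Theorem \ref{th:reg} has a consequence for the Wulff shape $\mathcal W=\{x:\,x\cdot n\le c^*(n)\ \forall n\}$, which is the asymptotic shape of invasions from compactly supported data \cite{Ro,GHR2}.

\begin{cor}[Uniform convexity]\label{cor}
There is $R>0$ such that every point of $\partial\mathcal W$ lies on the boundary of a closed ball of radius $R$ containing $\mathcal W$. In particular $\partial\mathcal W$ contains no segment.
\end{cor}

We next turn to the profiles and to the Cauchy problem.

\begin{theo}[Uniqueness and continuity of waves]\label{th:uniq}
For each direction $n$ and each admissible speed $c$, the wave is unique up to shifts in $z$. The normalized wave is continuous in $(n,c)$ for the uniform topology. In particular the normalized wave $U^*(\cdot,\cdot;n)$ with speed $c^*(n)$ is continuous in $n$.
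\end{theo}

\begin{theo}[Uniform spreading up to a logarithm]\label{th:spread}
There is $K>0$, depending only on $A,q,f$, with the following property. Under \eqref{data}, for each $\eta>0$ there is $\tau>0$ such that, for all $t\ge\tau$ and $n\in\Sp$,
$$u_n(t,x)\ge1-\eta\ \text{ if }x\cdot n\le c^*(n)t-K\log t,\qquad u_n(t,x)\le\eta\ \text{ if }x\cdot n\ge c^*(n)t+\tau .$$
\end{theo}

The order $\log t$ cannot be improved, since the delay is $\frac32\log t+O(1)$ for $\partial_tu=\Delta u+u(1-u)$ \cite{Br}.

Section \ref{s:uniq} proves Theorem \ref{th:uniq}. Section \ref{s:tail} gives uniform estimates on the tail of $U^*$. Theorem \ref{th:reg} and Corollary \ref{cor} are proved in Section \ref{s:reg}, Theorem \ref{th:ex} in Section \ref{s:ex}, and Theorem \ref{th:spread} in Section \ref{s:spread}.

\section{Uniqueness and continuity of the waves}\label{s:uniq}

\subsection{Harnack inequality and comparison}

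We write $\M=\M_{n,c}$, with $c$ in a compact subset of $(0,\infty)$. Regularity, H\"older norms and parabolic estimates \cite{Lie} always refer to the variables $(t,x)$, where $z=x\cdot n-ct$.

For a lattice vector $l$, the points $(t,x)$ and $(t+l\cdot n/c,x+l)$ represent the same point of $\Sigma$. Every point of $\Sigma$ thus has representatives at arbitrarily early times. Hence the strong maximum principle holds in its elliptic form in each region $\{s_1<z<s_2\}$. The same is true of the Harnack inequality.

\begin{lem}[Harnack inequality]\label{harnack}
Let $\mathcal P=\M+b\cdot D+b_0$ have bounded coefficients, and let $\ell\ge1$. There are $R>\ell$, $C>0$ and $\vartheta\in(0,1)$, depending on $\ell$ and on the bounds but not on $n$ or $s$, such that
$$\max_{|z-s|\le\ell}w\le C\Big(\min_{|z-s|\le\ell}w+\sup_{|z-s|\le R}|\mathcal Pw|\Big)\quad\text{if $w\ge0$ on }\{|z-s|\le R\}.$$
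If $b_0=0$, then for $w$ of any sign
\begin{equation}\label{osc}
\osc_{|z-s|\le\ell}w\le\vartheta\osc_{|z-s|\le R}w+C\sup_{|z-s|\le R}|\mathcal Pw| .
\end{equation}
\end{lem}

\begin{proof}
Two points of $\{|z-s|\le\ell\}$ have representatives $(t_1,x_1)$ and $(t_2,x_2)$ at bounded distance. A bounded lattice translation of the second ensures $t_2\ge t_1+1$. The parabolic Harnack inequality \cite[Chapter VII]{Lie}, in a cylinder of bounded size, gives the first claim. Applying it to $w-\inf w$ and $\sup w-w$ and adding gives \eqref{osc}.
\end{proof}

Let $U$ be a nonincreasing wave and $V=-U_z$. Then $\M V+f_u(x,U)V=0$, so $V>0$. By Schauder estimates and Lemma \ref{harnack}, the $C^{2+\alpha,1+\alpha/2}$ norm of $V$ on $\{|z-s|\le1\}$ is at most $CV(s,0)$. Next, $\M V_z+f_uV_z=f_{uu}V^2$, so $L^p$ estimates give the same bound for the H\"older norm of $DV_z$. Therefore
\begin{equation}\label{logV}
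D\log V,\quad \partial_z\log V,\quad D\partial_z\log V\quad\text{are bounded in $C^{\alpha,\alpha/2}$, uniformly in $n$.}
\end{equation}

\begin{lem}[Comparison behind a section]\label{slide}
Let $\underline W$ and $\overline W$ be a front-like subsolution and supersolution for the same $(n,c)$, one of them strictly decreasing in $z$. If $\underline W\le\overline W$ on $\{z=s\}$, then $\underline W\le\overline W$ on $\{z\le s\}$.
\end{lem}

\begin{proof}
Suppose that $\overline W$ is decreasing; otherwise shift $\underline W$ to the left instead. Take $s_1<s$ with $\overline W>1-\rho$ on $\{z\le s_1\}$. For $\tau\ge0$ put $w_\tau=\underline W-\overline W(\cdot-\tau,\cdot)$.

On $\{z\le s_1\}$ we have $\M w_\tau\ge0$ wherever $w_\tau>0$, and $w_\tau\to0$ as $z\to-\infty$. So if $w_\tau\le0$ on $\{s_1\le z\le s\}$, then $w_\tau\le0$ on $\{z\le s\}$. This holds for large $\tau$; let $\tau^*\ge0$ be the least such value. If $\tau^*>0$, then $w_{\tau^*}<0$ on $\{z=s\}$, hence on $\{z\le s\}$ by the strong maximum principle. We could then decrease $\tau^*$, which is absurd.
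\end{proof}

\subsection{Proof of Theorem \ref{th:uniq}}

Let $U$ be a decreasing wave, and $\tilde U$ any wave with the same $(n,c)$. Define $\psi$ by $\tilde U(s,x)=U(s+\psi(s,x),x)$, and put $M(s)=\max_\T\psi(s,\cdot)$ and $m(s)=\min_\T\psi(s,\cdot)$. By Lemma \ref{slide},
$$U(z+M(s),x)\le\tilde U(z,x)\le U(z+m(s),x)\quad\text{for }z\le s .$$
Thus $M$ is nondecreasing and $m$ is nonincreasing.

Let $R$ be as in Lemma \ref{harnack} with $\ell=1$. The function $\tilde U-U(\cdot+M(s+R),\cdot)$ is nonnegative on $\{z\le s+R\}$ and solves a linear equation with bounded coefficients. Compare its values at two points of $\{z=s\}$ where $\psi=m(s)$ and $\psi=M(s)$. With $P(z)=U(z,0)$, the function $V(z,x)$ is comparable to $-P'(z)$, so we obtain
\begin{equation}\label{key}
P(s+m(s))-P(s+M(s))\le C\big[P(s+M(s))-P(s+M(s+R))\big].
\end{equation}
The function $a(s)=P(s+M(s))$ is decreasing, and the right-hand side is at most $C[a(s)-a(s+R)]$. For $s\ge s'$, the left-hand side is at least $P(s+m(s'))-P(s+M(s'))$. Integrating over $s\in(s',\infty)$ gives
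$$\big(M(s')-m(s')\big)a(s')\le\int_{s'+m(s')}^{s'+M(s')}P\le C\int_{s'}^{s'+R}a\le CR\,a(s').$$
Hence $M-m$ is bounded, and $M,m$ have finite limits at $+\infty$.

For $s\ge0$, all arguments in \eqref{key} now lie within a bounded distance of $s$. On such a range the values of $-P'$ are comparable. Therefore $M(s)-m(s)\le C(M(s+R)-M(s))\to0$. As $M-m$ is nonnegative and nondecreasing, $M\equiv m$, and this function is constant. This proves uniqueness.

For continuity we may assume $\theta=0$. Let $(n_j,c_j)\to(n,c)$. By parabolic estimates, a subsequence of the normalized waves converges locally uniformly to a nonincreasing solution $U$ of \eqref{tw} with $\min U(0,\cdot)=1/2$. Its limits at $\pm\infty$ are periodic steady states. Since $f\ge0$ they are constants, hence $0$ and $1$. So $U$ is the normalized wave. The whole sequence converges by uniqueness, and uniformly by monotonicity. \qed

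\section{The tail of critical waves}\label{s:tail}

From now on $c=c^*(n)$, $U=U^*(\cdot,\cdot;n)$ and $V=-U_z$. \emph{Constants are independent of $n$} unless we say otherwise. By Theorem \ref{th:uniq}, the limits of $U$ at $\pm\infty$ are uniform in $n$. By Lemma \ref{harnack}, $V$ is then bounded below on bounded ranges of $z$, and $V\le C\int_z^{z+1}V\le CU$.

\subsection{The linear problem}

The function $S=\log\phi_\xi-\xi\cdot x$ satisfies
\begin{equation}\label{HJ}
\dv(A\nabla S)+A\nabla S\cdot\nabla S+q\cdot\nabla S+r=k(\xi).
\end{equation}
Averaging gives $k(\xi)=\langle A\nabla S\cdot\nabla S+r\rangle\ge a_1|\xi|^2+\langle r\rangle$. It also shows that $k(\xi)=O(|\xi|^2)$ near $0$ if $r\equiv0$.

Let $\mathcal G=\dv A\nabla+(q+2A\nabla S)\cdot\nabla$, and let dots denote $\xi$-derivatives along a unit vector $\nu$. Then
\begin{equation}\label{dots}
\mathcal G\dot S=\dot k,\qquad \mathcal G\ddot S=\ddot k-2A\nabla\dot S\cdot\nabla\dot S .
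\end{equation}
Here $\ddot S$ is periodic and $\langle\nabla\dot S\rangle=-\nu\ne0$, so the maximum principle forces $\ddot k>0$. Consequently, if $r\not\equiv0$, the infimum defining $c_{\rm lin}(n)$ is attained at a single point $\lambda_0(n)$, which is analytic in $n$.

Put $\Lambda(\mu)=k(\mu n)-c\mu$. Let $\lambda$ be its largest zero, and let
$$\ep=\Lambda'(\lambda)\ge0 .$$
Then $\ep>0$ exactly when $n$ is pushed. The bounds on $k$ show that $\lambda$ stays in a compact subset of $(0,\infty)$. We fix $\sigma\in(0,1)$ and $d>0$ such that, for all $n$,
$$\lambda\ge8\sigma,\qquad \Lambda(\lambda+\kappa)\ge\ep\kappa+d\kappa^2\quad(|\kappa|\le1).$$
The functions $w_\mu=e^{-\mu z}\phi_{\mu n}(x)$ satisfy $(\M+r)w_\mu=\Lambda(\mu)w_\mu$. Define
$$\LL_0=\M+2AD\log w_\lambda\cdot D,\qquad E_\kappa=w_{\lambda+\kappa}/w_\lambda,\qquad Z=-\partial_\kappa E_\kappa|_{\kappa=0}=z+O(1).$$
Then $\LL_0E_\kappa=\Lambda(\lambda+\kappa)E_\kappa$ and $\LL_0Z=-\ep$.

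\subsection{Uniform asymptotics}

\begin{prop}[Tail estimates]\label{tail}
Let $\omega=V/w_\lambda$. There are $C>0$, $\delta\in(0,\sigma]$, and numbers $\beta=\beta(n)\in[0,C]$ with $\beta=0$ in pushed directions, such that for $z\ge0$
$$C^{-1}(1+\beta z)\le\omega\le C(1+\beta z),\qquad |D\omega|\le C(\beta+e^{-\delta z}).$$
\end{prop}

\begin{proof}
We have $(\LL_0+r_1)\omega=0$, where $r_1=f_u(x,U)-r=O(U)$. Since $\omega>0$, the operator $\LL_0+r_1$ satisfies the maximum principle in bounded slabs.

\emph{Step 1: an upper bound in pushed directions.} If $\theta=0$, take $(W_j,c_j)$ from Theorem \ref{known}(iii), shifted so that $W_j\to U$. If $\theta>0$, take $c_j=c$ and $W_j=U-1/j$, which is a subsolution where $U\le\theta$.

Let $\mu\in(\lambda-\sigma/2,\lambda)$ satisfy $\Lambda(\mu)<0$, and put $\overline W=w_\mu-w_{\mu+\sigma}$. There is $z_1$, independent of $n$ and $\mu$, such that for $z\ge z_1$ and large $j$ we have $w_\mu/2\le\overline W\le1$ and
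$$\M_{n,c_j}\overline W+f(x,\overline W)\le-\tfrac18d\sigma^2w_{\mu+\sigma}+Cw_\mu^2\le0 .$$
Choose $\tau_0$, also uniform, with $U(z_1+\tau_0,\cdot)<\overline W(z_1,\cdot)$, and with $U(z_1+\tau_0,\cdot)\le\theta$ if $\theta>0$. Fix a large $j$. The inequality $W_j(\cdot+\tau,\cdot)<\overline W$ holds on $\{z\ge z_1\}$ for large $\tau$. As $\tau$ decreases to $\tau_0$, no contact can occur at $z=z_1$, nor at infinity where $W_j<0$, nor in the interior. Letting $j\to\infty$ and then $\mu\to\lambda$ gives $U\le Ce^{-\lambda z}$. Hence $\omega\le C$ for $z\ge0$.

\emph{Step 2: an upper bound in pulled directions.} Now $\LL_0E_{-\sigma}\ge d\sigma^2E_{-\sigma}$. Take $s_0$ with $|r_1|\le d\sigma^2$ for $z\ge s_0$, and put $w=E_{-\sigma}-\max_{z=s_0}E_{-\sigma}$. On $\{z\ge s_0\}$ we have $(\LL_0+r_1)w\ge0$ wherever $w>0$. For large $s$, the maximum of $w/\omega$ over $\{s_0\le z\le s\}$ is at least $1/C$, and it must be attained at $z=s$. With Lemma \ref{harnack}, this gives $\omega\le Ce^{\sigma z}$.

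In both cases, integrating $V$ now yields
$$|r_1|\le Ce^{-7\sigma z},\qquad|\LL_0\omega|\le Ce^{-\sigma z}\qquad(z\ge0).$$

\emph{Step 3: a lower bound.} Increase $s_0$. On $\{z\ge s_0\}$, the function $1+E_\sigma$ is a subsolution of $\LL_0+r_1$, and $Z-E_\sigma$ is a positive supersolution tending to infinity. Thus $\omega+\eta(Z-E_\sigma)\ge C^{-1}(1+E_\sigma)$ for all $\eta>0$. Hence $\omega\ge C^{-1}$ for $z\ge0$.

\emph{Step 4: conclusion.} Suppose that $|\LL_0w|\le Ce^{-\sigma z}$ for $z\ge0$, and that $\max_{z=s_j}w\le o(s_j)$ along some sequence $s_j\to\infty$. The maximum principle for $w+CE_\sigma-\eta Z$, with $\eta\to0$, gives
\begin{equation}\label{PL}
\sup_{z\ge s}w\le\max_{z=s}w+Ce^{-\sigma s}\qquad(s\ge0).
\end{equation}
In a pushed direction set $\beta=0$. In a pulled direction, where $\LL_0Z=0$, set $\beta=\liminf_{z\to\infty}\min_\T\omega/z$. Apply \eqref{PL} with $s=0$ to $\beta'Z-\omega$, for $\beta'=0$ or $0<\beta'<\beta$. We get $\beta'Z-\omega\le C(1+\beta')$. Evaluating at a fixed large $z$ shows that $\beta\le C$, and so $\omega-\beta Z\ge-C$. By Lemma \ref{harnack} and the definition of $\beta$, the function $\omega-\beta Z$ is $o(s_j)$ on some sections $\{z=s_j\}$, $s_j\to\infty$. Then \eqref{PL} bounds it from above.

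In both cases $w=\omega-\beta Z$ therefore satisfies $|w|\le C$ and $|\LL_0w|\le Ce^{-\sigma z}$. With Step 3, this proves the bounds on $\omega$. Finally let $\Omega(s)=\osc_{z\ge s}w$. By \eqref{PL} for $\pm w$ and \eqref{osc}, we have $\Omega(s+R)\le\vartheta\Omega(s)+Ce^{-\sigma s}$. So $\Omega(s)\le Ce^{-\delta s}$, and the interior gradient estimate gives $|Dw|\le Ce^{-\delta z}$.
\end{proof}

Since $Y:=U/w_\lambda=\int_0^\infty e^{-\lambda s}\omega(z+s,x)\,ds$, we deduce that, for $z\ge0$,
\begin{equation}\label{Y}
C^{-1}e^{-\lambda z}\le U\le Ce^{-\sigma z},\qquad U\le CV,\qquad |D\log Y|\le\frac C{1+z}.
\end{equation}

We can now bound the speed by means of sub- and supersolutions. Let $H(p)=|p|\,c^*(p/|p|)$.

\begin{lem}[Bounds on the speed]\label{crit}
Let $W$ be front-like, $p\ne0$ and $c'>0$.
\begin{enumerate}[(i)]
\item If $W$ is a supersolution for $(p,c')$, then $H(p)\le c'$.
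\item If $W$ is a subsolution for $(p,c')$, and $W=O(e^{-\mu z})$ for some $\mu>0$ with $k(\mu p)<c'\mu$, then $H(p)\ge c'$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescaling $z$, we may take $p=n$. Part (i) follows from Theorem \ref{known}(iv), applied to an initial datum lying below $W(x\cdot n,x)$.

For (ii), suppose that $c'>c$. Then $k(\lambda n)<c'\lambda$. Choose $\mu_0\in(0,\mu)$ and $\mu_1>\lambda$ with $k(\mu_in)<c'\mu_i$. On some $\{z\ge s\}$, both $w_{\mu_i}$ are strict supersolutions of the linear operator $\M_{n,c'}+f(x,W)/W$. As $W=o(w_{\mu_0})$, the maximum principle gives $W\le C'w_{\mu_1}+\eta w_{\mu_0}$ there, for some $C'$ and all $\eta>0$. So $W=O(e^{-\mu_1z})$.

By \eqref{Y}, for each $\tau$ we have $W\le U(\cdot+\tau,\cdot)$ on all far enough sections. Since $U$ is a supersolution for $(n,c')$, Lemma \ref{slide} extends this inequality to $\Sigma$. Letting $\tau\to\infty$ gives $W\le0$, a contradiction.
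\end{proof}

We shall also need a barrier behind the front. Let $k^0,\phi^0$ be the eigenelements obtained when $r$ is replaced by $0$. As $k^0(\xi)=O(|\xi|^2)$, there are $\kappa_0,\sigma_0>0$ such that
\begin{equation}\label{w0}
w^0:=e^{-\kappa_0z}\phi^0_{\kappa_0n}(x)\quad\text{satisfies}\quad\M w^0\le-2\sigma_0w^0 .
\end{equation}

\section{Regularity of the minimal speed}\label{s:reg}

\subsection{Changing the phase}

Define
$$\LL=\M+2AD\log V\cdot D=\LL_0+2AD\log\omega\cdot D,\qquad g_\nu=\dv(A\nu)+q\cdot\nu+2A\nu\cdot D\log V .$$
Note that $\LL\psi=V^{-1}(\M+f_u(x,U))(V\psi)$.

\begin{lem}[Phase identity]\label{phase}
Let $\Psi\in C^2(\Sigma)$ satisfy $|\Psi_z|\le1/2$. Define the front-like function $W$ by $W(z+\Psi(z,x),x)=U(z,x)$. For any $(p,c')$, with $\Theta=p-n-D\Psi$,
\begin{equation}\label{id}
\frac{1+\Psi_z}V\big[\M_{p,c'}W+f(x,W)\big]=\LL\Psi-g_{p-n}-(c'-c)-\frac1V\partial_z\Big(V\frac{A\Theta\cdot\Theta}{1+\Psi_z}\Big).
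\end{equation}
Here the bracket is evaluated at $(z+\Psi,x)$, and $D=\nabla_x+n\partial_z$ on the right-hand side.
\end{lem}

\begin{proof}
Let $y=z+\Psi$ and $X=\Theta/(1+\Psi_z)$. In the variables $(z,x)$, the operator $\partial_y$ becomes $(1+\Psi_z)^{-1}\partial_z$, and $\nabla_x+p\partial_y$ becomes $D+X\partial_z$. By the equation for $U$, the bracket equals
$$-V\big[D\cdot(AX)+2AX\cdot D\log V+q\cdot X\big]-AX\cdot\partial_z(XV)+cV-\frac{c'V}{1+\Psi_z}.$$
Multiply by $(1+\Psi_z)/V$, and use $(1+\Psi_z)D\cdot(AX)=D\cdot(A\Theta)+AX\cdot\Theta_z$.
\end{proof}

\subsection{A uniform corrector}

To cancel the linear part of \eqref{id}, we must solve $\LL\Psi=g_\nu+\text{const}$. The second assertion below is the key estimate, because its constant does not blow up as $\ep\to0$.

\begin{prop}[Corrector]\label{corr}
Let $n$ be pushed, and let $F$ be bounded and locally H\"older continuous. There are $\gamma\in\R$ and $\chi$ with
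$$\LL\chi=F+\gamma,\qquad|\gamma|\le\|F\|_\infty,\qquad[\chi]:=\sup_s\osc_{|z-s|\le1}\chi\le C\ep^{-1}\|F\|_\infty .$$
If $|F|\le\min(1,e^{-\delta z})$, then $|\gamma|\le C\ep$ and $[\chi]\le C$.
\end{prop}

\begin{proof}
\emph{Step 1: barriers.} Let $\Phi=\log(w^0/V)$. Its gradient is bounded by \eqref{logV}, and $\Phi\ge\kappa_0|z|-C$ for $z\le0$. By \eqref{w0},
$$\LL\Phi\le e^{-\Phi}\LL e^\Phi\le-2\sigma_0+f_u(x,U).$$
For a large $s_0$, the right-hand side is at most $-2\sigma_0$ on $\{z\le-s_0\}$. By Proposition \ref{tail}, $|D\log\omega|\le Ce^{-\delta z}$ for $z\ge0$. So, increasing $s_0$, we have on $\{z\ge s_0\}$
\begin{equation}\label{right}
|\LL Z+\ep|\le Ce^{-\delta z},\qquad\LL E_{\delta/2}\ge e^{-\delta z},\qquad\LL(Z-E_{\delta/2})\le-\ep-e^{-\delta z}.
\end{equation}
The function $e^\Phi$ is a supersolution of $\LL$ near $-\infty$, where it grows exponentially. If $\mu<\lambda$ and $\Lambda(\mu)<0$, the same holds for $w_\mu/V$ near $+\infty$, in a region depending on $n$. Subtracting small multiples of these functions, we obtain the following principle:
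\begin{equation}\label{half}
\begin{array}{c}\text{if $\LL w\ge0$ on $\{z\le s\}$ or on $\{z\ge s\}$, and $w$ grows at most linearly,}\\ \text{then $w\le\max_{z=s}w$ on that set.}\end{array}
\end{equation}

\emph{Step 2: an a priori estimate.} We claim that, if $\chi$ grows at most linearly,
\begin{equation}\label{apriori}
|\LL\chi|\le K\big(\ep+\min(1,e^{-\delta z})\big)\quad\Longrightarrow\quad[\chi]\le CK .
\end{equation}
Apply \eqref{half} to $\pm\chi-K(Z-E_{\delta/2})$ on $\{z\ge s\}$ when $s\ge s_0$, and to $\pm\chi-CK\Phi$ on $\{z\le s\}$ when $s\le-s_0$. The barriers have bounded gradients. Hence, on these half-cylinders,
\begin{equation}\label{outward}
\min_\T\chi(s,\cdot)-CK(1+|z-s|)\le\chi(z,x)\le\max_\T\chi(s,\cdot)+CK(1+|z-s|).
\end{equation}
Let $\Omega=\osc_{|z|\le s_0}\chi$. By \eqref{outward} with $s=\pm s_0$ and \eqref{osc} with $\ell=s_0$, we have $\Omega\le\vartheta(\Omega+CK)+CK$. So $\Omega\le CK$.

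Now let $o(s)=\osc_{|z-s|\le1}\chi$, and use \eqref{osc} with $\ell=1$. By \eqref{outward}, $o(s)\le CK$ for $|s|\le s_0+R$. Moreover $o(\pm(s+R))\le\vartheta\,o(\pm s)+CK$ for $s\ge s_0$. Iterating proves \eqref{apriori}.

\emph{Step 3: existence.} For $\tau>0$, the equation $\LL\chi_\tau-\tau\chi_\tau=F$, written in $(t,x)$, has a unique bounded entire solution, and $\tau|\chi_\tau|\le\|F\|_\infty$. By uniqueness $\chi_\tau$ is a function on $\Sigma$. By \eqref{apriori}, $[\chi_\tau]\le C\|F\|_\infty/\ep$. Along a sequence $\tau\to0$, we have $\tau\chi_\tau(0,0)\to\gamma$ and $\chi_\tau-\chi_\tau(0,0)\to\chi$ locally uniformly. This gives the first assertion.

\emph{Step 4: uniformity.} Assume that $|F|\le\min(1,e^{-\delta z})$, and write $\gamma=a\ep$. By \eqref{apriori}, $[\chi]\le C(1+|a|)$, so it suffices to bound $a$. By \eqref{right}, $|\LL(\chi+aZ)|\le C(1+|a|)e^{-\delta z}$ on $\{z\ge s_0\}$. Then \eqref{half}, with the bounded barrier $E_{\delta/2}$, yields
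\begin{equation}\label{slope}
|\chi(s,x)+as-\chi(0,0)|\le C_1(1+|a|)\qquad(s\ge s_0).
\end{equation}
On the other hand, $|\LL\chi|\le2$ everywhere. Choose $\kappa_1$ with $\LL e^{\kappa_1z}\ge e^{\kappa_1z}$. Then choose $C$ so that $B=\Phi/\sigma_0-Ce^{\kappa_1z}$ satisfies $\LL B\le-2$ in $\Sigma$. Applying \eqref{half} to $\pm\chi-B$ on $\{z\le s\}$ gives
$$\min_\T\chi(s,\cdot)-C(s)\le\chi(0,0)\le\max_\T\chi(s,\cdot)+C(s),$$
with $C(s)$ independent of $n$. Together with \eqref{slope}, this gives $|a|s\le C_1(1+|a|)+C(s)$. The choice $s=\max(s_0,2C_1)$ bounds $a$.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}

\emph{Step 1: expansion at a pushed direction.} Let $n$ be pushed and $|\nu|=1$. Put $\zeta=\nu\cdot\nabla_\xi\log\phi_\xi$, evaluated at $\xi=\lambda n$. Since $D\log w_\lambda=\nabla S$, the first identity in \eqref{dots} reads
$$\LL\zeta=g_\nu+\nu\cdot\nabla k(\lambda n)-F,\qquad F=2AD\log\omega\cdot(\nu-\nabla\zeta).$$
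By \eqref{logV} and Proposition \ref{tail}, $|F|\le C\min(1,e^{-\delta z})$. Adding to $\zeta$ the corrector of Proposition \ref{corr}, we get $\Psi_1$ and $\gamma_1$ with
\begin{equation}\label{psi1}
\LL\Psi_1=g_\nu+\gamma_1,\qquad[\Psi_1]\le C,\qquad|\gamma_1-\nu\cdot\nabla k(\lambda n)|\le C\ep .
\end{equation}
Differentiation gives $\LL\partial_z\Psi_1=2AD\partial_z\log V\cdot(\nu-D\Psi_1)$. By \eqref{logV} and Schauder estimates for these two equations, all first and second derivatives of $\Psi_1$ are bounded by $C$.

Use \eqref{id} with $p=n+h\nu$, $\Psi=h\Psi_1$ and $c'=c+h\gamma_1\pm C_2h^2$. Its right-hand side is $\mp C_2h^2+O(h^2)$. So, for a large $C_2$ independent of $n$, $W$ is a supersolution for the sign $+$ and a subsolution for the sign $-$.

Fix $\mu\in(0,\lambda)$ with $\Lambda(\mu)<0$. For small $h$ we have $k(\mu p)<c'\mu$. Also $W=O(e^{-\mu z})$, because $U=O(e^{-\lambda z})$ and $|\Psi|\le C|h|(1+|z|)$. Lemma \ref{crit} now gives
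\begin{equation}\label{taylor}
|H(n+h\nu)-H(n)-h\gamma_1|\le C_2h^2\qquad\text{for }|h|\le h_0(n).
\end{equation}
The radius $h_0(n)$ need not be uniform, but the constant $C_2$ is.

\emph{Step 2: pulled directions.} If $r\equiv0$, there are none. Otherwise $H_{\rm lin}(p)=\min_{\mu>0}k(\mu p)/\mu$ is analytic for $p\neq0$, and $\nabla H_{\rm lin}(n)=\nabla k(\lambda_0n)$. Let $J=H-H_{\rm lin}\ge0$.

The uniformly convex function $\Gamma(\mu)=k(\mu n)-c_{\rm lin}(n)\mu$ has a double zero at $\lambda_0$, and $\Gamma(\lambda)=\lambda J(n)$. Hence $|\lambda-\lambda_0|\le C\sqrt{J(n)}$ and $\ep\le\Gamma'(\lambda)\le C\sqrt{J(n)}$. By \eqref{psi1}, \eqref{taylor} and homogeneity,
$$|\partial_\nu J|\le C\sqrt J\quad\text{wherever $J>0$ in the annulus }\tfrac12\le|p|\le2 .$$
As $J$ is continuous, $\sqrt J$ is Lipschitz along segments in this annulus. At a pulled direction we thus have $0\le J(n+h\nu)\le Ch^2$. So \eqref{taylor} holds there too, with $\gamma_1=\partial_\nu H_{\rm lin}(n)$ and a larger uniform constant.

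\emph{Step 3: $C^{1,1}$ regularity.} Let $\varphi(s)=H(p_0+s\nu)$ be the restriction of $H$ to a segment in the annulus. At each interior point, $|\varphi(s+h)+\varphi(s-h)-2\varphi(s)|\le2Ch^2$ for small $h$. Therefore the continuous functions $(C+1)s^2\pm\varphi$ have no interior maximum, even after subtraction of an affine function. So they are convex. Thus $H$ is locally semiconvex and semiconcave, that is, locally $C^{1,1}$.

\emph{Step 4: higher regularity.} In the interior of the pulled set, $c^*=c_{\rm lin}$ is analytic. Now let the data be $C^\infty$, and let $n$ range over a compact set of pushed directions, on which $\ep$ is bounded below. By Schauder estimates and Lemma \ref{harnack}, all derivatives of $\log V$ of positive order are bounded.

Insert $p=n+h\nu$, $\Psi=\sum_{j=1}^mh^j\Psi_j$ and $c'=c+\sum_{j=1}^mh^j\gamma_j$ into \eqref{id}. For $j\le m$, the coefficient of $h^j$ is $\LL\Psi_j-F_j-\gamma_j$. Here $F_j$ is a polynomial, with smooth periodic coefficients, in derivatives of positive order of $\log V,\Psi_1,\dots,\Psi_{j-1}$. Proposition \ref{corr} cancels these coefficients one after the other, and each $\Psi_j$ has bounded derivatives of all positive orders. As in Step 1,
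$$\Big|H(n+h\nu)-c-\sum_{j=1}^mh^j\gamma_j\Big|\le C_m|h|^{m+1}\qquad\text{for }|h|\le h_m,$$
now with $C_m$ and $h_m$ uniform on the compact set. So the differences of order $m+1$ of $H$ are $O(|h|^{m+1})$ in every direction. The distributional derivatives of order $m+1$ are therefore locally bounded, for every $m$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $x\in\partial\mathcal W$. The nonnegative function $p\mapsto H(p)-x\cdot p$ vanishes at some $n\in\Sp$, so its gradient vanishes there. By Theorem \ref{th:reg}, there is $R$ independent of $x$ such that, for all $n'\in\Sp$,
$$H(n')\le x\cdot n'+\tfrac R2|n'-n|^2=(x-Rn)\cdot n'+R .$$
Hence $\mathcal W$ lies in the closed ball with center $x-Rn$ and radius $R$.
\end{proof}

\section{The loss of $C^2$ regularity}\label{s:ex}

We prove Theorem \ref{th:ex} by adapting the explicit front of \cite{HaR} to a layered medium. Write $y=x_2$. For a large $L$, put
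$$T(y)=2+\cos(y/L),\qquad P=\frac{1+T'}{2T},\qquad r=1-P^2+P'>0 .$$

\emph{Step 1: the linear problem.} Since $\langle P\rangle>0$, the operator $2P-\partial_y$ is invertible on $2\pi L$-periodic functions. By the implicit function theorem, the equation $P_m^2-P_m'=m-r$ has periodic solutions $P_m$, smooth in $m$ near $1$, with $P_1=P$.

Differentiate in $m$ at $m=1$. We find $\partial_mP_m=T$ and $\partial_m^2P_m=TQ$, where $Q-TQ'=-2T^2$. Looking at the extrema of $Q+2T^2$ gives $Q=-2T^2+O(1/L)$. Hence $j(m)=\langle P_m\rangle$ satisfies, at $m=1$,
\begin{equation}\label{j}
j=\frac1{2\sqrt3},\qquad j'=2,\qquad j''=-22+O(1/L),\qquad\frac{jj''}{j'^2}=-\frac{11}{4\sqrt3}+O(1/L)<-\frac32 .
\end{equation}
For $\xi=(\xi_1,j(m),0,\dots,0)$, the function
$$w=\exp\Big((\xi_1^2+m)t-\xi_1x_1-\int_0^yP_m\Big)$$
solves $w_t=\Delta w+rw$. Thus $k(\xi)=\xi_1^2+m$. The condition $\xi\cdot\nabla k(\xi)=k(\xi)$, which characterizes $\xi=\lambda_0(n)n$, reads $\xi_1^2=m-j/j'$. Let $\xi(m)$ be the solution with $\xi_1>0$, and let $n(m)=\xi(m)/|\xi(m)|$. The first component of $\xi(m)$ has negative derivative and the second has positive derivative. So $n(m)$ is a regular curve on $\Sp$.

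\emph{Step 2: explicit fronts.} The function $u_\xi=w/(1+w)$ has a front-like profile and speed $k(\xi)/|\xi|$. It satisfies
$$\partial_tu_\xi-\Delta u_\xi=u_\xi(1-u_\xi)(r+b_\xi u_\xi),\qquad b_\xi=2|\nabla\log w|^2=2(\xi_1^2+P_m^2).$$
We choose $b=b_{\xi(1)}=2\big(1-\frac1{4\sqrt3}+P^2\big)$. Then $f=u(1-u)(r+bu)$ satisfies Assumption \ref{ass} with $\theta=0$. At $m=1$, for $L$ large, \eqref{j} gives
$$\tfrac12\partial_mb_{\xi(m)}=\frac{jj''}{j'^2}+2PT=\frac{jj''}{j'^2}+1+T'\le-\frac14\qquad\text{for all }y .$$

\emph{Step 3: the two sides of $m=1$.} For $m\le1$ close to $1$, we have $b_{\xi(m)}\ge b$. So $u_{\xi(m)}$ is a supersolution with speed $c_{\rm lin}(n(m))$. Lemma \ref{crit}(i) gives $c^*(n(m))=c_{\rm lin}(n(m))$.

For $m>1$ close to $1$, take $\xi=(1+\kappa(m-1))\xi(m)$, with $\kappa>0$ small and fixed. Then $b_\xi\le b$, so $u_\xi$ is a subsolution. By the uniform convexity of $k$, its speed is at least $c_{\rm lin}(n(m))+\kappa'(m-1)^2$ for some $\kappa'>0$. Lemma \ref{crit}(ii) applies with $\mu=|\xi(m)|$.

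Thus $(c^*-c_{\rm lin})(n(m))$ vanishes for $m\le1$ and is at least $\kappa'(m-1)^2$ for $m>1$. Since $c_{\rm lin}$ is analytic, $c^*$ has no second order Taylor expansion at $n(1)$. \qed

\section{The uniform spreading up to a logarithm}\label{s:spread}

The upper bound in Theorem \ref{th:spread} follows as in \cite{AG}. The data lie below $U^*(x\cdot n-K_1,x;n)$ for some $K_1$ independent of $n$, and we apply the comparison principle.

For the lower bound, fix $0<\eta<\rho/2$. We work for $t\ge t_0$ in the frame $z=x\cdot n-ct+K\log t+X$, where $X$ is a constant. Subsolutions are then characterized by
$$\mathcal NW:=W_t+\frac KtW_z-\M W-f(x,W)\le0 .$$
Take $s_0>0$ with $U\ge1-\rho/2$ on $\{z\le-s_0\}$. Let $\chi_0(z)\in[0,1]$ be smooth, equal to $1$ for $z\le-s_0-1$ and to $0$ for $z\ge-s_0$. Let $G$ be smooth and nondecreasing, with $G(E)=E-1$ for $E\le3/2$ and $G(E)=1$ for $E\ge3$. Define
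$$W=U\,G(E)-\chi_0(z)\min\big(\eta,e^{-\sigma_0t}w^0\big),\qquad E=e^LE_\kappa,\qquad\kappa=\sqrt{B/t}.$$
We choose $L$, then $B$, then $K$, all large and independent of $\eta$, and finally $t_0$ large. We claim that $W^+=\max(W,0)$ is a generalized subsolution. Since $W\le0$ where $E\le1$, there are three regions to examine.

\emph{The cut-off region $1\le E\le3$.} Here $L/2\le\kappa z\le2L$. By \eqref{Y} and the definition of $E_\kappa$,
$$|DE|\le C\kappa,\quad|E_t|\le\frac{CL}t,\quad E_z\le0,\quad\LL_0E\ge d\kappa^2,\quad|D\log Y|\le\frac{C\kappa}L,\quad U\le\frac1t .$$
We also have $Gf(x,U)-f(x,UG)\le CGU^2$ and $|G''|\le CG$. Therefore
\begin{align*}
\frac{\mathcal NW}U&\le G'\big(E_t-\LL_0E-2AD\log Y\cdot DE\big)-G''ADE\cdot DE+G\Big(CU-\frac{KV}{tU}\Big)\\
&\le\frac{G'}t\Big(CL-dB+\frac{CB}L\Big)+\frac Gt\Big(CB+C-\frac KC\Big)\le0 .
\end{align*}

\emph{The region $E\ge3$, $z\ge-s_0-1$.} For $z\ge-s_0$, we have $W=U$ and $\mathcal NW=-KV/t<0$. For $-s_0-1\le z\le-s_0$, we have $\mathcal NW\le-KV/t+Ce^{-\sigma_0t}\le0$.

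\emph{The region $z\le-s_0-1$.} Here $W=\max(U-\eta,U-\Xi)$, with $\Xi=e^{-\sigma_0t}w^0$. Since $f$ is nonincreasing near $1$, we have $\mathcal N(U-\eta)\le0$. Where $\Xi<\rho/2$, \eqref{w0} gives $\mathcal N(U-\Xi)\le(\sigma_0+K\kappa_0/t-2\sigma_0)\Xi\le0$. This proves the claim.

At time $t_0$ we have $W^+\le1-\eta'$ for some $\eta'>0$ independent of $n$. Indeed, either $W=U-\eta$ or $z$ is bounded below. Choose $X$, independent of $n$, so that $W^+=0$ at time $t_0$ for $x\cdot n\ge0$. By Theorem \ref{known}(iv), there is $t_1$ such that $u_n(t_1,x)\ge1-\eta'$ for $x\cdot n\le0$ and all $n$. The comparison principle then gives
$$u_n(t_1+t-t_0,x)\ge U(z,x)-\eta\qquad\text{for }t\ge t_0,\ z\le0 .$$
The right-hand side is at least $1-2\eta$ for $z\le-C(\eta)$, uniformly in $n$. Replacing $K$ by $K+1$ absorbs all the constants for large $t$. Theorem \ref{th:spread} is proved. \qed

\begin{thebibliography}{99}
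\bibitem{AG} M. Alfaro and T. Giletti, \emph{Varying the direction of propagation in reaction-diffusion equations in periodic media}, Netw. Heterog. Media 11 (2016), 369--393; arXiv:1502.00209.
\bibitem{AHS} M. Avery, M. Holzer and A. Scheel, \emph{Pushed-to-pulled front transitions: continuation, speed scalings, and hidden monotonicity}, arXiv:2206.09989.
\bibitem{BH} H. Berestycki and F. Hamel, \emph{Front propagation in periodic excitable media}, Comm. Pure Appl. Math. 55 (2002), 949--1032.
\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{Travelling fronts in cylinders}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 497--572.
\bibitem{Br} M. Bramson, \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. 44 (1983).
\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.
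\bibitem{Gi} T. Giletti, \emph{Monostable pulled fronts and logarithmic drifts}, NoDEA Nonlinear Differential Equations Appl. 29 (2022).
\bibitem{G18} H. Guo, \emph{Propagating speeds of bistable transition fronts in spatially periodic media}, Calc. Var. Partial Differential Equations 57 (2018), no. 47.
\bibitem{G21} H. Guo, \emph{Pushed fronts of monostable reaction-diffusion-advection equations}, arXiv:2108.06546.
\bibitem{GHR1} H. Guo, F. Hamel and L. Rossi, \emph{Reaction-diffusion equations in periodic media: convergence to pulsating fronts}, arXiv:2505.19726.
\bibitem{GHR2} H. Guo, F. Hamel and L. Rossi, \emph{Reaction-diffusion equations in periodic media: spreading speeds and spreading sets}, arXiv:2609.18795.
\bibitem{HaR} K. P. Hadeler and F. Rothe, \emph{Travelling fronts in nonlinear diffusion equations}, J. Math. Biol. 2 (1975), 251--263.
\bibitem{Ham} F. Hamel, \emph{Qualitative properties of monostable pulsating fronts: exponential decay and monotonicity}, J. Math. Pures Appl. 89 (2008), 355--399.
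\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, \emph{The logarithmic delay of KPP fronts in a periodic medium}, J. Eur. Math. Soc. 18 (2016), 465--505.
\bibitem{HR} F. Hamel and L. Roques, \emph{Uniqueness and stability properties of monostable pulsating fronts}, J. Eur. Math. Soc. 13 (2011), 345--390.
\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{LGW} Y. Lyu, H. Guo and Z.-C. Wang, \emph{On traveling fronts of combustion equations in spatially periodic media}, J. Dynam. Differential Equations (2024).
\bibitem{Ro} L. Rossi, \emph{The Freidlin--G\"artner formula for general reaction terms}, Adv. Math. 317 (2017), 267--298.
\bibitem{Sh} B. Shabani, \emph{Logarithmic Bramson correction for multi-dimensional periodic Fisher-KPP equations}, arXiv:1910.08178.
\bibitem{SZ} W.-J. Sheng and X.-T. Zhang, \emph{Existence and stability of curved fronts for spatially periodic combustion reaction-diffusion equations in $\R^N$}, arXiv:2510.21163.
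\bibitem{W} H. Weinberger, \emph{On spreading speeds and traveling waves for growth and migration models in a periodic habitat}, J. Math. Biol. 45 (2002), 511--548.
\end{thebibliography}
\end{document}
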